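\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{A Blowup Criterion in Terms of the Pressure Alone for the Three-Dimensional Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Cauchy problem for the three-dimensional full compressible Navier--Stokes equations of an ideal polytropic gas, without initial vacuum. We prove that a smooth solution persists as long as the $L^1(0,T;L^\infty)$-norm of the pressure is finite. No separate bound on the density, the temperature or the velocity is assumed, and the ratio $\lambda/\mu$ of the viscosity coefficients may be arbitrarily large. The result holds for heat-conducting gases with $2\mu+3\lambda>0$, and for non-conducting gases with $2\mu+3\lambda\ge0$. It strengthens the continuation principle conjectured by Nash, which requires both the density and the temperature to be bounded.
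\end{abstract}

\section{Introduction}

A viscous ideal polytropic gas filling $\R^3$ is described by the full compressible Navier--Stokes system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\na u)+\na P=Lu,\\
&c_v\rho(\theta_t+u\cdot\na\theta)+P\dv u=\kappa\Delta\theta+Q,
\end{aligned}\right.
\end{equation}
for the density $\rho$, the velocity $u$ and the absolute temperature $\theta$. With the gas constant normalized to one, the pressure, the viscous force and the viscous heating are
\[
P=\rho\theta,\qquad Lu=\mu\Delta u+(\mu+\lambda)\na\dv u,\qquad
Q=2\mu|\D u|^2+\lambda(\dv u)^2,
\]
where $\D u=\frac12(\na u+\na u^t)$. The coefficients are constants subject to
\begin{equation}\label{phys}
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad c_v>0,\qquad \kappa\ge0 .
\end{equation}
Given constants $\tilde\rho,\tilde\theta>0$, we prescribe
\begin{equation}\label{data}
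(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad
(\rho,u,\theta)\to(\tilde\rho,0,\tilde\theta)\ \text{ as }|x|\to\infty .
\end{equation}

Short-time solvability of this problem goes back to Nash \cite{N62}; see also \cite{VH,Ka}, and \cite{CK} for data with vacuum. Global solutions were constructed by Matsumura--Nishida \cite{MN} near equilibrium, and by Hoff \cite{Ho97} and Huang--Li \cite{HL18} for data of small energy. For large data, global regularity is known in one dimension \cite{KS}. Under other constitutive laws there are global weak solutions \cite{Fe}, and Lei--Song \cite{LS} recently obtained large strong solutions in two dimensions with variable bulk viscosity and heat conductivity. On the other hand, Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} showed that smooth three-dimensional barotropic flows can implode.

Our subject is the question of which quantity must become large when a smooth solution of \eqref{ns} breaks down.

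We write $\int f=\int_{\R^3}f\,dx$ and $\|f\|_r=\|f\|_{L^r(\R^3)}$. The Sobolev spaces $H^k$ and $W^{k,r}$ are taken over $\R^3$, and $\dot f=f_t+u\cdot\na f$ is the material derivative. An integer $k\ge4$ is fixed throughout, and the data satisfy
\begin{equation}\label{reg0}
(\rho_0-\tilde\rho,u_0,\theta_0-\tilde\theta)\in H^k,\qquad \inf\rho_0>0,\qquad\inf\theta_0>0 .
\end{equation}

\begin{definition}[Smooth solutions]
A solution $(\rho,u,\theta)$ of \eqref{ns}, \eqref{data} is called smooth on $[0,T]$ if $\rho$ and $\theta$ have positive lower bounds on $\R^3\times[0,T]$ and
\[
(\rho-\tilde\rho,u,\theta-\tilde\theta)\in C([0,T];H^k),\qquad
u,\ \kappa(\theta-\tilde\theta)\in L^2(0,T;H^{k+1}).
\]
The maximal time of existence of a smooth solution is denoted by $T^*$.
\end{definition}

In 1958 Nash \cite{N58} proposed to prove that a flow remains smooth unless a gross singularity, such as an infinite density or temperature, appears. For barotropic flows, Huang--Li--Xin \cite{HLX} showed that an upper bound on $\rho$ together with Serrin's condition on $\rho^{1/2}u$ prevents blowup. They, and independently Sun--Wang--Zhang \cite{SWZ1}, dispensed with the condition on the velocity when $\lambda<7\mu$. Since $P=a\rho^\gamma$ in that model, this is a criterion on the pressure alone. Criteria on the pressure alone are also classical for incompressible flows \cite{BG}.

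For the full system with $\kappa>0$, Fan--Jiang--Ou \cite{FJO} obtained a criterion involving $\theta$ and $\na u$. The Serrin type criterion was extended to \eqref{ns} in \cite{HLW,HL13}. Criteria in the thermodynamic variables were found by Sun--Wang--Zhang \cite{SWZ2}, who assumed bounds on $\rho,\rho^{-1},\theta$ and $\lambda<7\mu$, and by Wen--Zhu \cite{WZ}, who assumed bounds on $\rho,\theta$ and $\lambda<3\mu$. Feireisl--Wen--Zhu \cite{FWZ} removed the restriction on $\lambda/\mu$ and thereby settled Nash's conjecture. They proved that $T^*<\infty$ implies
\begin{equation}\label{fwz}
\|\rho\|_{L^\infty(0,T^*;L^\infty)}+\|\theta-\tilde\theta\|_{L^s(0,T^*;L^r)}=\infty,
\qquad \frac2s+\frac3r\le2,\quad r>\frac32 .
\end{equation}

Each of these results for \eqref{ns} involves at least two quantities. Each also assumes that the density is bounded, either directly or through a condition on $\dv u$ or $\na u$. To our knowledge it has remained open whether the pressure by itself controls the full system. We show that it does, and that integrability in time is enough.

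\begin{theorem}\label{t1}
Assume \eqref{phys} and \eqref{reg0}, and let $\kappa>0$ and $2\mu+3\lambda>0$. If the smooth solution of \eqref{ns}, \eqref{data} has maximal time of existence $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\|P(t)\|_\infty\,dt=\infty .
\end{equation}
\end{theorem}

We add some comments on this statement.

\begin{remark}
By H\"older's inequality, \eqref{crit} gives
\[
\|\rho\|_{L^{s'}(0,T^*;L^\infty)}+\|\theta\|_{L^{s}(0,T^*;L^\infty)}=\infty,
\qquad \frac1s+\frac1{s'}=1,\quad 1\le s\le\infty .
\]
The case $s=1$ is the endpoint $r=\infty$ of \eqref{fwz}. In all other cases the density is allowed to be unbounded. For instance, at a singularity with bounded temperature, $\|\rho(t)\|_\infty$ cannot even be integrable in time.
\end{remark}

\begin{remark}
System \eqref{ns} is invariant under the two-parameter group
\[
(\rho,u,\theta)(x,t)\mapsto\Big(\frac{b^2}{a}\rho,\ \frac ab u,\ \frac{a^2}{b^2}\theta\Big)(bx,at),\qquad a,b>0,
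\]
which also acts on the far-field state. The integral in \eqref{crit} is invariant under the whole group. The bound on the density in \eqref{fwz} is invariant only when $a=b^2$.
\end{remark}

\begin{remark}
The borderline case $\kappa>0$, $2\mu+3\lambda=0$ is not covered by our proof. We do not treat initial vacuum or boundaries, and Theorem \ref{t1} does not contain \eqref{fwz} for $r<\infty$.
\end{remark}

Without heat conduction, the criterion holds in the whole physical range of viscosities.

\begin{theorem}\label{t2}
Assume \eqref{phys} and \eqref{reg0}, and let $\kappa=0$. If $T^*<\infty$, then \eqref{crit} holds.
\end{theorem}

\begin{remark}
For $\kappa=0$, Huang--Xin \cite{HX} proved, allowing vacuum, that upper bounds on both $\rho$ and $\theta$ prevent blowup when $\mu>4\lambda$.
\end{remark}

Let us explain the proof. Its frame is that of \cite{HLX}. Hoff's estimate \cite{Ho95} for $\dot u$ controls the effective viscous flux and the vorticity in $L^\infty$. A Beale--Kato--Majda inequality and a logarithmic Gronwall argument then control $\na\rho$. In \cite{HLX} this chain starts from a bound on the density. Here that bound must be one of its conclusions, so Hoff's estimate has to be closed without any upper or lower bound on $\rho$. Two ingredients make this possible.

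The first handles the term $\|\na u\|_4^4$, for which \cite{HLX} relies on Serrin's condition. Viscous heating makes $\theta$ superharmonic up to an error. Hence, on a ball of radius $R$ where the error does not dominate, $\theta$ is bounded below by a multiple of $R^2$ times the mean of $|\D u|^2$. This leads to an elliptic estimate for $\|\na u\|_4^4$ in which the force $\rho\dot u$ is measured with the weight $\theta$ (Lemma \ref{key}). Since $\theta|\rho\dot u|^2=P\rho|\dot u|^2$, the coefficient in the resulting Gronwall inequality is exactly the pressure. The idea of reading the temperature equation as a bound on the dissipation is present, in integral form, in \cite{FWZ}. The use of the sharp maximal function for gradient estimates goes back to Iwaniec \cite{Iw}.

The second ingredient is the functional $\int\rho\dot\theta^2/\theta$, which replaces the usual $\int\rho\dot\theta^2$. In its evolution the terms cubic in $\dot\theta$ cancel, and $Q$ appears with a favorable sign; see \eqref{qid}. A similar weight occurs in the Fisher information used by Bies--Cie\'slak \cite{BC} in one-dimensional thermoelasticity.

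Section 2 contains the tools, including the weighted elliptic estimate. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4.

\section{Preliminaries}

We first record the local theory; see \cite{VH,Ka}.

\begin{lemma}\label{local}
Under \eqref{phys} and \eqref{reg0}, problem \eqref{ns}, \eqref{data} has a unique smooth solution on some interval $[0,T_0]$. For fixed coefficients and far-field state, $T_0>0$ depends only on an upper bound for the $H^k$-norm in \eqref{reg0} and on positive lower bounds for $\rho_0$ and $\theta_0$.
\end{lemma}

Next we list some calculus inequalities.

\begin{lemma}\label{calc}
{\rm(i)} For $f\in H^2$,
\begin{equation}\label{gn}
\|f\|_\infty\le C\|\na f\|_2^{1/2}\|\na f\|_6^{1/2},\qquad
\|f\|_\infty\le C(\|f\|_2+\|\na f\|_6).
\end{equation}
{\rm(ii)} Let $j\ge1$ and $\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}=\frac12$, with $r_2,r_3<\infty$. Then
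\begin{align*}
\|\na^j(fg)\|_2&\le C\big(\|f\|_{r_1}\|\na^jg\|_{r_2}+\|\na^jf\|_{r_3}\|g\|_{r_4}\big),\\
\|[\na^j,f]g\|_2&\le C\big(\|\na f\|_{r_1}\|\na^{j-1}g\|_{r_2}+\|\na^jf\|_{r_3}\|g\|_{r_4}\big).
\end{align*}
Also $\|\na^jF(f)\|_2\le C\|\na^jf\|_2$ if $f$ takes values in a fixed compact interval on which $F$ is smooth.

\noindent{\rm(iii)} If $\theta-\tilde\theta\in H^3$ and $\inf\theta>0$, then, with an absolute constant $C$,
\begin{equation}\label{lv}
\int\frac{|\na\theta|^4}{\theta^2}\le C\|\Delta\theta\|_2^2 .
\end{equation}
\end{lemma}

Parts (i) and (ii) are the Gagliardo--Nirenberg and Moser--Kato--Ponce inequalities; see \cite{KP,KPV}. Inequality \eqref{lv} is also known (cf.\ \cite{LV}). It follows from the Cauchy--Schwarz inequality and
\[
\int\frac{|\na\theta|^4}{\theta^2}=\int\frac{\dv(|\na\theta|^2\na\theta)}{\theta}
\le C\int\frac{|\na\theta|^2}{\theta}|\na^2\theta| .
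\]

The following form of the Beale--Kato--Majda inequality \cite{BKM} is Lemma 2.3 of \cite{HLX}.

\begin{lemma}\label{bkm}
For $u\in H^3$,
\[
\|\na u\|_\infty\le C\big(\|\dv u\|_\infty+\|\curl u\|_\infty\big)\log\big(e+\|\na^2u\|_6\big)+C\|\na u\|_2+C .
\]
\end{lemma}

The next lemma reduces continuation to bounds of low order. The argument is standard.

\begin{lemma}\label{cont}
Let $(\rho,u,\theta)$ be smooth on $[0,T]$ for every $T<T_1$, where $T_1<\infty$. Suppose that
\begin{equation}\label{low}
\begin{aligned}
&\sup_{t<T_1}\Big(\|(\rho,\rho^{-1},\theta,\theta^{-1})\|_\infty+\|u\|_{H^2}
+\|(\rho-\tilde\rho,\theta-\tilde\theta)\|_{H^1\cap W^{1,6}}\Big)<\infty,\\
&\int_0^{T_1}\big(\|\na^2u\|_6^2+\kappa\|\na^2\theta\|_3^2\big)\,dt<\infty .
\end{aligned}
\end{equation}
Then $T^*>T_1$.
\end{lemma}

\pf If $\kappa>0$, put $v=(u,\theta)$, $z=\rho$ and $\mathcal L=\operatorname{diag}(L,\kappa\Delta/c_v)$. If $\kappa=0$, put $v=u$, $z=(\rho,\theta)$ and $\mathcal L=L$. Then
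\[
v_t-\rho^{-1}\mathcal Lv=\Phi,\qquad z_t+u\cdot\na z=\Psi .
\]
The components of $\Phi$ are linear combinations of $u\cdot\na v$, $\na\theta$, $\theta\na\log\rho$, $\theta\dv u$ and $Q/\rho$. Those of $\Psi$ are linear combinations of $\rho\dv u$, $\theta\dv u$ and $Q/\rho$. Set
\[
Y=\|\na^k(\rho,u,\theta)\|_2^2,\qquad a=1+\|\na u\|_\infty+\|\na^2v\|_3 .
\]
By \eqref{low}, $a\in L^2(0,T_1)$, the velocity is bounded, and $\na\rho,\na u,\na\theta$ are bounded in $L^3\cap L^6$. Lemma \ref{calc}(ii) and Sobolev's inequality therefore give
\begin{align*}
\|[\na^{k-1},\rho^{-1}]\mathcal Lv\|_2+\|\na^{k-1}\Phi\|_2&\le C\|\na^kv\|_3+CaY^{1/2},\\
\|[\na^k,u]\cdot\na z\|_2+\|\na^k\Psi\|_2&\le Ca\|\na^{k+1}u\|_2+Ca^2Y^{1/2}.
\end{align*}
Apply $\na^{k-1}$ to the equation for $v$ and test with $-\mathcal L\na^{k-1}v$. Apply $\na^k$ to the equation for $z$ and test with $\na^kz$, using a Friedrichs mollifier. Since $\|\na^kv\|_3^2\le CY^{1/2}\|\na^{k+1}v\|_2$, Young's inequality yields
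\[
\frac{d}{dt}\widetilde Y+c\|\na^{k+1}v\|_2^2\le Ca^2Y,
\]
where $\widetilde Y=\|\na^kz\|_2^2-\int\na^{k-1}v\cdot\mathcal L\na^{k-1}v$ is comparable to $Y$. Thus the $H^k$-norm is bounded on $[0,T_1)$. Lemma \ref{local}, applied at a time close to $T_1$, extends the solution.
\epf

We close this section with the weighted estimate on which Theorem \ref{t1} rests.

\begin{lemma}\label{key}
Let $u\in H^2$, $p\in H^1$ and $f,g\in L^2$. Let $\vartheta\in C^2(\R^3)$ be bounded and nonnegative. Suppose that
\[
Lu=f+\na p,\qquad -\Delta\vartheta\ge|\D u|^2-|g|\qquad\text{in }\R^3 .
\]
Then, with $C$ depending only on $\mu$ and $\lambda$,
\begin{equation}\label{keyest}
\|\na u\|_4^4\le C\Big(\int\vartheta|f|^2+\|g\|_2^2+\|p\|_4^4\Big).
\end{equation}
\end{lemma}

\pf Write $(F)_B$ for the mean of $F$ over a ball $B$, and set
\[
\operatorname{osc}_BF=(|F-(F)_B|)_B,\quad
F^\#(x)=\sup_{B\ni x}\operatorname{osc}_BF,\quad
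M_rF(x)=\sup_{B\ni x}(|F|^r)_B^{1/r}.
\]
Let $\delta\in(0,\frac12]$ be a small number to be chosen; the constants $C$ below do not depend on it. Fix a point $x$ and a ball $B\ni x$. Denote the radius of $B$ by $\delta R$, and let $B'$ be the concentric ball of radius $R$. Put
\[
s=(|\D u|^2)_{B'}^{1/2},\qquad
\Lambda=\big(M_{7/4}\,g+M_1(\sqrt\vartheta f)\big)^{1/2}.
\]

{\it Step 1. Oscillation of $\D u$.} Let $K$ be the fundamental matrix of $L$, and set
\[
w=K*\big(f1_{B'}+\na(p1_{B'})\big).
\]
Since $|\na K(y)|\le C|y|^{-2}$, and convolution with $\na^2K$ is bounded on $L^2$,
\[
(|\na w|)_{B'}\le CR\,(|f|)_{B'}+C(p^2)_{B'}^{1/2}.
\]
The difference $v=u-w$ solves $Lv=0$ in $B'$. Hence $v$ and the entries of $\D v$ are biharmonic there. The interior gradient estimate for biharmonic functions gives
\[
\operatorname{osc}_B\D v\le C\delta R\sup_B|\na\D v|\le C\delta\,(|\D v|)_{B'} .
\]
Moreover $\operatorname{osc}_B\D w\le2\delta^{-3}(|\D w|)_{B'}$. Therefore
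\begin{equation}\label{osc}
\operatorname{osc}_B\D u\le C\delta s+C\delta^{-3}\big(R\,(|f|)_{B'}+M_2p(x)\big).
\end{equation}

{\it Step 2. A lower bound for $\vartheta$ on $B'$.} Let $y\in B'$, and let
\[
\Gamma(z)=\frac1{4\pi}\Big(\frac1{|z-y|}-\frac1{3R}\Big)
\]
be the Green function of $B_{3R}(y)$ with pole at $y$. Since $\vartheta\ge0$ on the boundary of that ball,
\[
\vartheta(y)\ge\int_{B_{3R}(y)}\Gamma\,\big(|\D u|^2-|g|\big)\,dz .
\]
On $B'\subset B_{2R}(y)$ we have $\Gamma\ge(24\pi R)^{-1}$. Also $\|\Gamma\|_{L^{7/3}(B_{3R}(y))}\le CR^{2/7}$, and $x\in B_{3R}(y)$. H\"older's inequality gives
\begin{equation}\label{harn}
\inf_{B'}\vartheta\ge\frac1{18}R^2s^2-CR^2M_{7/4}\,g(x).
\end{equation}

{\it Step 3. Conclusion.} If $s\le\delta^{-2}\Lambda(x)$, then
\[
\operatorname{osc}_B\D u\le2\delta^{-3}s\le2\delta^{-5}\Lambda(x).
\]
Otherwise $\Lambda(x)^2<\delta^4s^2$. For small $\delta$, \eqref{harn} then shows that $\sqrt\vartheta\ge Rs/6$ on $B'$, so that
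\[
R\,(|f|)_{B'}\le\frac6s\,M_1(\sqrt\vartheta f)(x)\le6\delta^4s .
\]
In this case \eqref{osc} gives $\operatorname{osc}_B\D u\le C\delta s+C\delta^{-3}M_2p(x)$. Since $s\le M_2(\D u)(x)$, the two cases together yield
\[
(\D u)^\#\le C\delta M_2(\D u)+C\delta^{-5}\big(\Lambda+M_2p\big).
\]
The Fefferman--Stein inequality \cite{FS} states that $\|F\|_4\le C\|F^\#\|_4$ for $F\in L^4$. The operator $M_2$ is bounded on $L^4$, while $M_1$ and $M_{7/4}$ are bounded on $L^2$. Hence
\[
\|\D u\|_4\le C\delta\|\D u\|_4+C\delta^{-5}\Big(\|g\|_2^{1/2}+\|\sqrt\vartheta f\|_2^{1/2}+\|p\|_4\Big).
\]
We fix $\delta$ so small that the first term on the right is absorbed. Korn's inequality $\|\na u\|_4\le C\|\D u\|_4$ then gives \eqref{keyest}.
\epf

\section{Proof of Theorem \ref{t1}}

We argue by contradiction and suppose that $T^*<\infty$ and
\begin{equation}\label{hyp}
M_0:=\int_0^{T^*}h(t)\,dt<\infty,\qquad h(t):=\|P(t)\|_\infty .
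\end{equation}
From now on $C$ may depend on the coefficients, the far-field state, the initial data, $M_0$ and $T^*$, but not on $t\in[0,T^*)$. We set
\[
\tilde P=\tilde\rho\tilde\theta,\qquad p=P-\tilde P,\qquad q=\frac{\dot\theta}{\theta},\qquad d(t)=\|\na\dot u(t)\|_2 .
\]
Since $P>0$ and $P\to\tilde P$ at infinity, we have $h\ge\tilde P$ and $|p|\le h$. The equations for $\theta$ and $\rho$ give
\begin{equation}\label{qeq}
P(c_vq+\dv u)=\kappa\Delta\theta+Q,\qquad \dot P=P(q-\dv u).
\end{equation}
Because $k\ge4$, both $\dot u$ and $q$ belong to $C([0,T];H^2)\cap C^1([0,T];L^2)$ for $T<T^*$. This justifies the computations below. Finally, the assumption $2\mu+3\lambda>0$ provides $c_0>0$ such that
\begin{equation}\label{coer}
Q\ge c_0\big(|\D u|^2+(\dv u)^2\big).
\end{equation}

We start with a lower bound for the temperature. It comes from completing a square, as in \cite{KS}.

\begin{lemma}\label{l1}
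Under \eqref{hyp}, for $0\le t<T^*$,
\begin{equation}\label{rhoh}
\theta\ge C^{-1},\qquad \|\rho(t)\|_\infty\le Ch(t).
\end{equation}
\end{lemma}

\pf By \eqref{coer},
\[
Q-P\dv u\ge-\frac{P^2}{4c_0}\ge-\frac{h}{4c_0}\rho\theta .
\]
Thus $\Theta=\theta\exp\big(\frac1{4c_0c_v}\int_0^th\,d\tau\big)$ satisfies $c_v\rho\dot\Theta-\kappa\Delta\Theta\ge0$. As $|x|\to\infty$, $\Theta$ tends to a limit not smaller than $\tilde\theta\ge\inf\theta_0$, uniformly on compact time intervals. The minimum principle gives $\Theta\ge\inf\theta_0$. This proves the first bound, and the second follows from $\rho=P/\theta$.
\epf

The central estimate concerns the material derivatives. It uses no bound on the density. Put
\begin{equation}\label{N}
N(t)=\int\big(|\na u|^4+P^2|\na u|^2+P^2q^2\big).
\end{equation}
By \eqref{qeq},
\begin{equation}\label{N2}
\|\dot P\|_2^2+\kappa^2\|\Delta\theta\|_2^2\le CN .
\end{equation}

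\begin{lemma}\label{l2}
Under \eqref{hyp},
\begin{equation}\label{main}
\begin{aligned}
&\sup_{t<T^*}\int\big(\rho|\dot u|^2+Pq^2+\rho|u|^2+p^2+|p|^3\big)\\
&\qquad+\int_0^{T^*}\Big(d^2+N+\kappa\int\theta|\na q|^2\Big)dt\le C .
\end{aligned}
\end{equation}
\end{lemma}

\pf Following Hoff \cite{Ho95}, we use the operator $\T\phi=\phi_t+\dv(u\phi)$, applied componentwise to vectors. It satisfies $\int\T\phi=\frac d{dt}\int\phi$ and
\begin{equation}\label{T}
\begin{aligned}
&\T(\rho\phi)=\rho\dot\phi,\qquad \T(P\phi)=P(\dot\phi+q\phi),\\
&\T\partial_j\phi=\partial_j\dot\phi-\partial_ju\cdot\na\phi+\partial_j\phi\,\dv u,\qquad
\T\dv V=\dv(\T V-V\cdot\na u).
\end{aligned}
\end{equation}

{\it Step 1. The acceleration.} The momentum equation reads
\[
\rho\dot u^i=\dv\big(\mu\na u^i+((\mu+\lambda)\dv u-P)e_i\big).
\]
Applying $\T$ and using \eqref{T}, we obtain
\[
\rho(\partial_t+u\cdot\na)\dot u=L\dot u+\dv F,\qquad
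|F|\le C\big(|\na u|^2+P|\na u|+P|q|\big).
\]
We test with $\dot u$. Since $\mu+\lambda>0$ and $\|F\|_2^2\le CN$,
\begin{equation}\label{A}
\frac d{dt}\int\rho|\dot u|^2+\mu d^2\le CN .
\end{equation}

{\it Step 2. The temperature.} By \eqref{T},
\[
\T\Delta\theta=\Delta(\theta q)+\dv H,\qquad H=(\dv u)\na\theta-2\D u\,\na\theta .
\]
Applying $\T$ to the first equation of \eqref{qeq} therefore gives
\begin{equation}\label{Tq}
c_vP\dot q+c_vPq^2+Pq\dv u+P\dot D=\kappa\Delta(\theta q)+\kappa\dv H+\T Q,
\end{equation}
where $D=\dv u$ and $|\dot D|\le C(|\na\dot u|+|\na u|^2)$. We multiply \eqref{Tq} by $q$ and integrate. On the left we use
\[
\frac12\frac d{dt}\int Pq^2=\int Pq\dot q+\frac12\int Pq^3 .
\]
On the right we integrate by parts twice and use \eqref{qeq}:
\begin{align*}
\kappa\int q\Delta(\theta q)&=-\kappa\int\theta|\na q|^2+\frac\kappa2\int q^2\Delta\theta\\
&=-\kappa\int\theta|\na q|^2+\frac12\int q^2\big(c_vPq+P\dv u-Q\big).
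\end{align*}
The term $\frac{c_v}2\int Pq^3$ now appears on both sides and cancels. What remains is the identity
\begin{equation}\label{qid}
\begin{aligned}
&\frac{c_v}2\frac d{dt}\int Pq^2+\kappa\int\theta|\na q|^2+\frac12\int Qq^2\\
&\quad=-\frac12\int Pq^2\dv u-\int Pq\dot D-\kappa\int H\cdot\na q+\int q\,\T Q
=:\sum_{i=1}^4I_i .
\end{aligned}
\end{equation}
By \eqref{coer} and Young's inequality,
\begin{equation}\label{I1}
|I_1|\le\frac14\int Qq^2+CN .
\end{equation}
Clearly $|I_2|\le C(d^2+N)$. By \eqref{lv} and \eqref{N2},
\[
|I_3|\le\frac\kappa2\int\theta|\na q|^2+C\kappa\|\na u\|_4^2\Big(\int\frac{|\na\theta|^4}{\theta^2}\Big)^{1/2}
\le\frac\kappa2\int\theta|\na q|^2+CN .
\]
Since $Q$ is a nonnegative quadratic form in $\na u$, the Cauchy--Schwarz inequality for this form gives
\[
|\T Q|=|\dot Q+Q\dv u|\le CQ^{1/2}\big(|\na\dot u|+|\na u|^2\big).
\]
Hence $|I_4|\le\frac14\int Qq^2+C(d^2+N)$. Altogether,
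\begin{equation}\label{B}
c_v\frac d{dt}\int Pq^2+\kappa\int\theta|\na q|^2\le C_1d^2+CN .
\end{equation}

{\it Step 3. The bound for $N$.} In view of \eqref{qeq} and \eqref{coer}, Lemma \ref{key} applies with
\[
f=\rho\dot u,\qquad \vartheta=\frac{\kappa}{c_0}\theta,\qquad g=\frac1{c_0}P(c_vq+\dv u).
\]
Since $\theta|\rho\dot u|^2=P\rho|\dot u|^2$, it gives
\begin{equation}\label{four}
\|\na u\|_4^4\le C\int\big(P\rho|\dot u|^2+P^2q^2+P^2|\na u|^2+p^4\big).
\end{equation}
Moreover,
\[
\int P^2|\na u|^2\le2\|p\|_4^2\|\na u\|_4^2+2\tilde P^2\|\na u\|_2^2 .
\]
Using Young's inequality and the bounds $P\le h$, $|p|\le h$, we conclude that
\begin{equation}\label{Nb}
N+\|p\|_4^4\le Ch\int\big(\rho|\dot u|^2+Pq^2+|p|^3\big)+C\|\na u\|_2^2 .
\end{equation}

{\it Step 4. Closing the estimate.} For $j=2,3$ we have $\T|p|^j=j|p|^{j-2}p\dot P+|p|^j\dv u$. By \eqref{N2} and Young's inequality,
\begin{equation}\label{C}
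\frac d{dt}\int\big(p^2+|p|^3\big)\le C\big(N+\|p\|_4^4+\|p\|_2^2+\|\na u\|_2^2\big).
\end{equation}
Testing the momentum equation with $u$ gives
\begin{equation}\label{kin}
\frac d{dt}\int\rho|u|^2+\mu\|\na u\|_2^2\le C\|p\|_2^2 .
\end{equation}
Let $\varepsilon=\mu/(2C_1)$ and, for a constant $A>0$, define
\[
\E=\int\big(\rho|\dot u|^2+\varepsilon c_vPq^2+p^2+|p|^3+A\rho|u|^2\big).
\]
We add \eqref{A}, $\varepsilon$ times \eqref{B}, \eqref{C}, and $A$ times \eqref{kin}, and then insert \eqref{Nb}. If $A$ is large enough, the result is
\[
\E'+\frac\mu2d^2+\varepsilon\kappa\int\theta|\na q|^2+N\le C(1+h)\E .
\]
Gronwall's inequality and \eqref{hyp} give \eqref{main}.
\epf

We can now bound the density from both sides. Let
\[
G=(2\mu+\lambda)\dv u-p,\qquad \omega=\curl u
\]
be the effective viscous flux and the vorticity.

\begin{lemma}\label{l3}
Under \eqref{hyp}, for $0\le t<T^*$,
\begin{equation}\label{dens}
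C^{-1}\le\rho\le C,\qquad
\|u\|_{H^1}+\|\dot u\|_2+\|\rho-\tilde\rho\|_2+\|\theta-\tilde\theta\|_2\le C,
\end{equation}
and
\begin{equation}\label{divcurl}
\|\dv u\|_\infty+\|\omega\|_\infty\le C\big(h+d^{1/2}\big).
\end{equation}
\end{lemma}

\pf The momentum equation implies $\Delta G=\dv(\rho\dot u)$ and $\mu\Delta\omega=\curl(\rho\dot u)$. Consequently
\begin{equation}\label{ell}
\|\na G\|_r+\|\na\omega\|_r\le C\|\rho\dot u\|_r,\qquad r=2,6 .
\end{equation}
By \eqref{gn}, Sobolev's inequality and \eqref{main},
\begin{equation}\label{Ginf}
\|G\|_\infty+\|\omega\|_\infty
\le C\|\rho\|_\infty^{3/4}\|\rho^{1/2}\dot u\|_2^{1/2}\|\dot u\|_6^{1/2}
\le C\|\rho\|_\infty^{3/4}d^{1/2}.
\end{equation}
Now \eqref{rhoh} and Young's inequality show that
\[
\|\dv u\|_\infty\le C\big(h+h^{3/4}d^{1/2}\big)\le C\big(h+d^2\big).
\]
The right-hand side is integrable on $(0,T^*)$ by \eqref{hyp} and \eqref{main}. Since $\dot\rho=-\rho\dv u$, we obtain $C^{-1}\le\rho\le C$. Inserting this into \eqref{Ginf} gives \eqref{divcurl}.

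By \eqref{main}, $\|u\|_2+\|\dot u\|_2\le C$. Testing $Lu=\rho\dot u+\na p$ with $u$ yields $\|\na u\|_2\le C$. The continuity equation gives
\[
\frac d{dt}\|\rho-\tilde\rho\|_2^2\le C\|\rho-\tilde\rho\|_2\|\na u\|_2 ,
\]
so $\|\rho-\tilde\rho\|_2\le C$. The last bound follows from $\rho(\theta-\tilde\theta)=p-\tilde\theta(\rho-\tilde\rho)$.
\epf

The temperature is estimated next.

\begin{lemma}\label{l4}
Under \eqref{hyp},
\[
\sup_{t<T^*}\big(\|\theta-\tilde\theta\|_{H^2}+\|\na u\|_6+h\big)+\int_0^{T^*}\|\na^2\theta\|_3^2\,dt\le C .
\]
\end{lemma}

\pf By \eqref{dens}, $\|\dot\theta\|_2^2\le C\|Pq\|_2^2\le CN$. Together with \eqref{T} and \eqref{N2}, this gives
\[
\frac d{dt}\|\na\theta\|_2^2\le2\|\Delta\theta\|_2\|\dot\theta\|_2+C\|\na u\|_2\|\na\theta\|_4^2
\le C\big(N+\|\na\theta\|_2^2\big).
\]
Thus $\|\na\theta\|_2\le C$, and so $\|p\|_6\le C(\|\rho-\tilde\rho\|_6+\|\theta-\tilde\theta\|_6)\le C$. By \eqref{ell} with $r=2$,
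\[
\|\na u\|_6\le C\big(\|G\|_6+\|\omega\|_6+\|p\|_6\big)\le C .
\]
It follows that $\|\na u\|_4+\|P\na u\|_2\le C$, whence $N\le C(1+h)$ by \eqref{main}. From \eqref{N2} and \eqref{gn},
\[
\|\na^2\theta\|_2^2\le C\big(1+\|\theta-\tilde\theta\|_\infty\big)\le C\big(1+\|\na^2\theta\|_2^{1/2}\big).
\]
Hence $\|\theta-\tilde\theta\|_{H^2}$ and $h$ are bounded. Finally, $\rho$ and $\theta$ are bounded below, so \eqref{main} shows that $q$ is bounded in $L^2(0,T^*;H^1)$. The first equation of \eqref{qeq} gives
\[
\|\na^2\theta\|_3\le C\big(\|q\|_3+\|\na u\|_3+\|\na u\|_6^2\big)\le C\big(1+\|q\|_{H^1}\big),
\]
which completes the proof.
\epf

It remains to estimate $\na\rho$. We use the logarithmic Gronwall argument of \cite{HLX}.

\begin{lemma}\label{l5}
Under \eqref{hyp},
\[
\sup_{t<T^*}\big(\|\na\rho\|_2+\|\na\rho\|_6+\|\na^2u\|_2\big)+\int_0^{T^*}\|\na^2u\|_6^2\,dt\le C .
\]
\end{lemma}

\pf For $r=2,6$, the continuity equation and the elliptic estimate for $L$ give
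\begin{align}
\frac d{dt}\|\na\rho\|_r&\le C\|\na u\|_\infty\|\na\rho\|_r+C\|\na^2u\|_r,\label{gr}\\
\|\na^2u\|_r&\le C\big(\|\dot u\|_r+\|\na P\|_r\big).\label{lame}
\end{align}
By Lemma \ref{l4}, $\|\na P\|_r\le C(1+\|\na\rho\|_r)$. Let $y=e+\|\na\rho\|_6$. Then $\|\na^2u\|_6\le C(d+y)$. Lemma \ref{bkm}, \eqref{divcurl} and the bound $h\le C$ yield
\[
\|\na u\|_\infty\le C\big(1+d^{1/2}\big)\log(d+y)\le C(1+d)\log y .
\]
So \eqref{gr} becomes $(\log y)'\le C(1+d)\log y$, and $y\le C$ by \eqref{main}. Therefore
\[
\|\na^2u\|_6+\|\na u\|_\infty\le C(1+d),
\]
and the right-hand side lies in $L^2(0,T^*)$. The remaining bounds follow from \eqref{gr} and \eqref{lame} with $r=2$.
\epf

Lemmas \ref{l1} and \ref{l3}--\ref{l5} establish \eqref{low} with $T_1=T^*$. By Lemma \ref{cont} the solution extends beyond $T^*$, which is impossible. Theorem \ref{t1} is proved.

\section{Proof of Theorem \ref{t2}}

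Let $\kappa=0$, and suppose again that $T^*<\infty$ and \eqref{hyp} holds. We keep the notation of Section 3. Inequality \eqref{coer} may now fail, but \eqref{qeq} reduces to
\begin{equation}\label{k0}
c_vPq=Q-P\dv u,\qquad c_v\dot P=Q-(c_v+1)P\dv u .
\end{equation}

\begin{lemma}\label{l6}
Under \eqref{hyp}, the estimates \eqref{main}, \eqref{dens} and \eqref{divcurl} remain true, and $\theta\ge C^{-1}$.
\end{lemma}

\pf By \eqref{k0}, the material derivative of $c_v\log P-(c_v+1)\log\rho$ equals $Q/P\ge0$. Hence $\rho\le CP^{c_v/(c_v+1)}$. As $h\ge\tilde P$, this gives $\|\rho\|_\infty\le Ch$.

In the proof of Lemma \ref{l2} we now have $I_3=0$. The assumptions $\kappa>0$ and \eqref{coer} were otherwise used only for \eqref{I1} and \eqref{four}, so it suffices to prove these two inequalities again. By \eqref{k0},
\[
|I_1|=\frac1{2c_v}\Big|\int(Q-P\dv u)\,q\dv u\Big|
\le\frac14\int Qq^2+C\int\big(|\na u|^4+P^2q^2\big),
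\]
which is \eqref{I1}. Next, $Lu=\dv S$ with $S=2\mu\D u+\lambda(\dv u)I$, and $|S|^2\le CQ$ under \eqref{phys}. The $L^4$-estimate for $L$ and \eqref{k0} give
\[
\|\na u\|_4^4\le C\|Q\|_2^2\le C\int\big(P^2q^2+P^2|\na u|^2\big),
\]
which implies \eqref{four}. This proves \eqref{main}.

The proof of Lemma \ref{l3} used only \eqref{hyp}, \eqref{main} and $\|\rho\|_\infty\le Ch$, so \eqref{dens} and \eqref{divcurl} follow. Finally, $c_vq\ge-\dv u$ by \eqref{k0}, and $\dv u\in L^1(0,T^*;L^\infty)$. Therefore $\theta\ge C^{-1}$.
\epf

Since the temperature is no longer smoothed by diffusion, we estimate $\na P$ together with $\na\rho$.

\begin{lemma}\label{l7}
Under \eqref{hyp},
\[
\sup_{t<T^*}\big(h+\|(\na\rho,\na P)\|_{L^2\cap L^6}+\|\na^2u\|_2\big)+\int_0^{T^*}\|\na^2u\|_6^2\,dt\le C .
\]
\end{lemma}

\pf Let $y_r=e+\|\na\rho\|_r+\|\na P\|_r$ for $r=2,6$. Differentiating the second equation of \eqref{k0} and using \eqref{gr} and \eqref{lame}, we get
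\begin{equation}\label{yr}
y_r'\le C\big(1+h+\|\na u\|_\infty\big)\big(y_r+\|\dot u\|_r\big).
\end{equation}
Write $y=y_6$. By \eqref{gn}, \eqref{main}, \eqref{dens} and \eqref{lame},
\begin{equation}\label{crude}
h\le Cy,\qquad \|\na u\|_\infty+\|\na^2u\|_6\le C(d+y).
\end{equation}
In particular,
\[
h\log(d+y)\le h\log y+\frac{hd}{y}\le h\log y+Cd .
\]
Lemma \ref{bkm} and \eqref{divcurl} therefore give
\begin{equation}\label{fine}
\|\na u\|_\infty\le C\big(h+d^{1/2}\big)\log(d+y)\le C(1+h+d)\log y .
\end{equation}
In \eqref{yr} with $r=6$, we estimate the coefficient of $y$ by \eqref{fine}, and the coefficient of $\|\dot u\|_6\le Cd$ by \eqref{crude}. The result is
\[
y'\le C(1+h+d)\,y\log y+C(d+y)d\le C\big(1+h+d^2\big)\,y\log y .
\]
Since $h+d^2\in L^1(0,T^*)$, the function $y$ is bounded. By \eqref{crude}, $h\le C$, and $\|\na u\|_\infty+\|\na^2u\|_6$ belongs to $L^2(0,T^*)$. Then \eqref{yr} and \eqref{lame} with $r=2$ bound $y_2$ and $\|\na^2u\|_2$.
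\epf

Because $\theta=P/\rho$, Lemmas \ref{l6} and \ref{l7} give \eqref{low} with $T_1=T^*$. Lemma \ref{cont} then contradicts the maximality of $T^*$, and Theorem \ref{t2} follows.

\end{document}
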